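\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mff}{\mathfrak f}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title[Rigidity of the dynamic capillarity limit]{Rigidity of the vanishing dynamic capillarity limit in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the limit $\eps\to0$ in the dynamic capillarity equation
$$
\pa_t u+\ddiv\mff(x,u)=\eps\Delta u+\tau\eps^2\pa_t\Delta u,\qquad x\in\R^d .
$$
This scaling produces nonclassical shocks, and the limit has been expected to generate a stable semigroup different from that of Kruzhkov. We prove that for $d\ge2$, for every smooth Lipschitz flux $\mff(u)$ and every $\tau>0$, an $L^1$-Lipschitz limit semigroup must be the Kruzhkov semigroup. In a two-layer medium it must select the vanishing viscosity solutions. For the three-dimensional Buckley--Leverett flux above the overshoot threshold, the limit generates no semigroup at all. In the opposite direction, for small $\tau$ and discontinuous flux, the capillarity and viscous approximations are asymptotically equal in $L^1$, without any non-degeneracy condition. The proofs rest on an extremal problem for travelling waves, a loss of derivatives at undercompressive fronts, and the positivity of iterated Bessel kernels.
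\end{abstract}
\maketitle

\section{Introduction and Notation}

When one fluid displaces another in a porous medium at a given total velocity, the Darcy law and the balance of mass lead to the conservation law
\begin{equation}\label{cl}
\pa_t u+\ddiv\mff(x,u)=0
\end{equation}
for the saturation $u$, provided capillary forces are neglected. The basic example is the Buckley--Leverett flux
\begin{equation}\label{BL}
\mff(u)=\frac{u^2}{u^2+A(1-u)^2}\,\big(\mathbf v+(1-u)^2\mathbf g\big),\qquad 0\le u\le1,
\end{equation}
where $A>0$, $\mathbf v\neq0$ is the total velocity and $\mathbf g$ accounts for gravity. In a layered medium the flux also depends, discontinuously, on $x$.

The entropy solutions of Kruzhkov \cite{Kru} obey a maximum principle, so they cannot describe the saturation overshoot seen in experiments \cite{DC}. If the capillary pressure depends on $\pa_tu$, as proposed by Hassanizadeh and Gray \cite{HG}, and the higher order terms are linearized, one obtains
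\begin{equation}\label{pp}
\pa_t u+\ddiv\mff(x,u)=\eps\Delta u+\delta\,\pa_t\Delta u .
\end{equation}
Van Duijn, Peletier and Pop \cite{vDPP} showed that in the critical regime $\delta=\tau\eps^2$, with $\tau$ above a threshold, \eqref{pp} has travelling waves whose limits violate the Oleinik condition and reproduce the overshoot. See \cite{SS} for related waves and \cite{LeF} for the one-dimensional theory of such nonclassical shocks.

The study of limits of this type for general data goes back to Schonbek \cite{Sch}. It was extended to several dimensions in \cite{KL,HT} and to discontinuous fluxes in \cite{HKM,CdREM,GKMV}. For nonconvex fluxes, these works give compactness up to the scale $\delta=O(\eps^2)$, while the limit is identified, for regular fluxes, when $\delta=o(\eps^2)$. Graf, Kunzinger, Mitrovi\'c and Vujadinovi\'c \cite{GKMV} treated \eqref{pp} in $\R^d$ under a non-degeneracy condition. They expected the critical limit to generate a stable semigroup of solutions to \eqref{cl}, different from the Kruzhkov semigroup $K_t$. We shall show that, with stability understood in the usual $L^1$-Lipschitz sense, this never happens for $d\ge2$.

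We use the following conditions, modelled on those of \cite{GKMV}. The first is assumed throughout.
\begin{itemize}
\item[(C1)] $\mff=\mff(x,\lambda)$ is measurable, $\mff(\cdot,0)$ is bounded, and $\mff(x,\cdot)$ is Lipschitz with a constant $L>0$ independent of $x$.
\item[(C2)] $|\ddiv_x\mff|\le\mu(x)/(1+|\lambda|^{1+\vartheta})$ in the sense of measures, for some finite measure $\mu$ on $\R^d$ and some $\vartheta>0$.
\end{itemize}
We call $\mff$ \emph{homogeneous} if $\mff=\mff(\lambda)\in C^\infty(\R;\R^d)$ and $|\mff'|\le L$. The flux \eqref{BL} is extended to a homogeneous flux with values in the span of $\mathbf v$ and $\mathbf g$. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $B_R=B(0,R)$, and $L^2_{ul}$ for the space with norm $\sup_x\|u\|_{L^2(B(x,1))}$. The solution operator of \eqref{pp} is $S^{\eps,\delta}_t$.

Our first result is that \eqref{pp} is asymptotically contractive when $\delta/\eps^2$ is below a fixed constant.

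\begin{theorem}\label{contr}
There is $\kappa_d>0$, with $\kappa_1=1$, such that $0<\delta L^2\le\kappa_d\eps^2$ implies
$$
\|S^{\eps,\delta}_tu_0-S^{\eps,\delta}_tv_0\|_1\le\Gamma(\eps t/\delta)\,\|u_0-v_0\|_1,\qquad
\Gamma(r)=1+e^{-r}\sum_{j=0}^d\frac{r^j}{j!}\le2 .
$$
\end{theorem}

Next we say what it means for the critical limit to generate a semigroup.

\begin{definition}\label{def-gen}
Fix $\tau>0$ and a sequence $\eps_k\to0$, and put $S^k_t=S_t^{\eps_k,\tau\eps_k^2}$. Let $X$ be either $L^\infty(\R^d)$ or $L^2_{ul}$. A sequence $(u_0^k)$ is \emph{prepared} for $u_0\in X$ if it is bounded in $X$, $(\eps_k\nabla u_0^k)$ is bounded in $L^2_{ul}$, and
$$
u_0^k\to u_0,\qquad \eps_k\nabla u_0^k\to0\qquad\text{in }L^2_{loc}.
$$
The limit \emph{generates} a semigroup $S_t:X\to X$ if $S^k_tu_0^k\to S_tu_0$ in $\mathcal D'(\R^d)$ for all $t\ge0$, all $u_0\in X$ and all sequences prepared for $u_0$. The semigroup is \emph{stable} if for every $M$ there is $C_M$ such that
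\begin{equation}\label{stable}
\|S_tu\|_\infty\le C_M,\qquad\|S_tu-S_tv\|_1\le C_M\|u-v\|_1
\end{equation}
whenever $\|u\|_\infty,\|v\|_\infty\le M$ and $0\le t\le1$.
\end{definition}

Prepared sequences are those which converge locally in the energy norm of \eqref{pp}. Mollifying $u_0$ at the scale $\sqrt{\eps_k}$ gives an example. They may contain shock layers of width $\eps_k$, as the solutions themselves do at positive times. Note that only weak convergence, along a single sequence $(\eps_k)$, is required.

In Definition \ref{def-over} we attach to each homogeneous flux an overshoot threshold $\tau_*\in[L^{-2},\infty]$, which is finite for \eqref{BL}. The main results, stated precisely in Theorems \ref{main} and \ref{layers}, are as follows.
\begin{itemize}
\item[(i)] If $d\ge2$ and $\mff$ is homogeneous, the only stable semigroup which the limit can generate is $K_t$, and for $\tau>\tau_*$ it generates no stable semigroup. In a two-layer medium, a stable limit semigroup selects the vanishing viscosity solutions.
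\item[(ii)] If moreover $\mff\cdot e$ is constant for some unit vector $e$ and $\tau>\tau_*$, the limit generates no semigroup, stable or not, and there are prepared data whose solutions do not converge in $L^2_{loc}$. This applies to \eqref{BL} if $d=3$, and also if $d=2$ and $\mathbf g$ is a multiple of $\mathbf v$.
\item[(iii)] Under (C1) and (C2), if $\delta L^2\le\kappa_d\eps^2$, the solutions of \eqref{pp} and of the viscous equation ($\delta=0$) differ by $o(1)$ in $L^1$. No non-degeneracy is needed, and the flux may be mollified at an arbitrarily small scale.
\end{itemize}

The mechanism behind (i) is the following. If the state behind an undercompressive front depends on the direction of the front, then a corrugation of height $\alpha$ and frequency $N$ emits a wave of amplitude $\alpha N$, which contradicts \eqref{stable}. The difficulty is to show, without any genericity assumption, that a flux with overshoot always has such a front. The conclusion is reminiscent of the theorems of Brenner \cite{Bre} and Rauch \cite{Rau} on the failure of $L^1$ and $BV$ estimates for multidimensional systems. It is consistent with the local theory of multidimensional undercompressive shocks in Sobolev spaces \cite{Cou,GMWZ}. To identify trajectories we use Bressan's error formula \cite{Bressan}. The proof of (iii) adapts the method of Crandall and Liggett \cite{CL}, which was applied to discontinuous fluxes in \cite{GS}.

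Section \ref{sec2} concerns \eqref{pp} with fixed parameters: it contains the proof of Theorem \ref{contr} and the analysis of travelling waves. In Section \ref{sec3} we pass to the limit.

\section{Stability and travelling waves of the pseudo-parabolic equation \eqref{pp}}\label{sec2}

Let $G_\delta(x)=\delta^{-d/2}G(x/\sqrt\delta)$ be the kernel of $(1-\delta\Delta)^{-1}$. Recall that $G>0$, $\int G=1$ and $(G+|\nabla G|)e^{|x|/2}\in L^1$. With $\nu=\eps/\delta$, equation \eqref{pp} takes the form
\begin{equation}\label{ode}
\pa_tu=\nu(G_\delta*u-u)-\ddiv G_\delta*\mff(\cdot,u).
\end{equation}
The right-hand side is globally Lipschitz on $L^\infty$ and on $L^2_{ul}$, and also on $L^1$ if $\ddiv_x\mff(\cdot,0)\in L^1$. Hence there is a unique global solution in each of these spaces. The convolution terms gain a derivative in $L^2_{ul}$, so $u\in C^1([0,\infty);H^1_{ul})$ if $u_0\in H^1_{ul}$.

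For $\mathbf b\in L^\infty(\R^d;\R^d)$ put $T_{\mathbf b}w=G*w-\ddiv G*(\mathbf bw)$. When $d\ge2$ and $\mathbf b\ne0$, this operator is not positive, because $\nabla G$ is more singular than $G$. Sufficiently long products behave better.

\begin{lemma}\label{pos}
There is $\kappa_d>0$, with $\kappa_1=1$, such that if $\|\mathbf b_i\|_\infty^2\le\kappa_d$ for all $i$, then the norm of $T_{\mathbf b_j}\cdots T_{\mathbf b_1}$ on $L^1$ is at most $2$ for $j\le d$ and at most $1$ for $j>d$.
\end{lemma}

\begin{proof}
The kernel of $T_{\mathbf b}$ is $G(x-y)-\nabla G(x-y)\cdot\mathbf b(y)$, and $\int T_{\mathbf b}w=\int w$. Thus any product with nonnegative kernel has norm $1$. For $d=1$ we have $|G'|=G$, and the claim follows.

Let $d\ge2$, and let $G^{(\alpha)}$ be the kernel of $(1-\Delta)^{-\alpha}$. These kernels are positive and satisfy $G^{(\alpha)}*G^{(\alpha')}=G^{(\alpha+\alpha')}$. Moreover, $G^{(\alpha)}$ is comparable to $|x|^{\alpha-(d+1)/2}e^{-|x|}$ for $|x|\ge1$, is comparable to $|x|^{2\alpha-d}$ near $0$ if $\alpha<d/2$, and is continuous if $\alpha>d/2$; see \cite{AS}. Since $|\nabla G|\le C|x|^{1-d}$ near $0$ and $|\nabla G|\le CG$ for $|x|\ge1$, we have $|\nabla G|\le C(G^{(1/2)}+G)$.

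Expanding a product of $j\le2d+1$ factors, with $\kappa_d\le1$, we find that its kernel differs from $G^{(j)}(x-y)$ by at most
$$
C\sqrt{\kappa_d}\,\sum_{i=0}^jG^{(j-i/2)}(x-y).
$$
For small $\kappa_d$ this gives the bound $2$. If $j>d$, all the indices $j-i/2$ lie in $(d/2,j]$, so the sum is at most $CG^{(j)}$, and the kernel is nonnegative for small $\kappa_d$. Finally, every integer $j>d$ is a sum of integers from $[d+1,2d+1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{contr}]
The difference $w$ of two solutions satisfies
\begin{equation}\label{lin}
\pa_tw=\nu\,(T(t)w-w),\qquad T(t)w=G_\delta*w-\nu^{-1}\ddiv G_\delta*(\mathbf a(t,\cdot)w),
\end{equation}
where $|\mathbf a|\le L$ is a difference quotient of $\mff$. Rescaling $x$ by $\sqrt\delta$ turns $T(t)$ into $T_{\mathbf b}$ with $|\mathbf b|\le L\sqrt\delta/\eps$. The evolution operator of \eqref{lin} is
$$
U(t,t')=e^{-\nu(t-t')}\sum_{j\ge0}\nu^j\int_{t'<t_1<\dots<t_j<t}T(t_j)\cdots T(t_1)\,dt_1\cdots dt_j .
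$$
Lemma \ref{pos} therefore gives, for every measurable $\mathbf a$ with $|\mathbf a|\le L$,
\begin{equation}\label{U}
\|U(t,t')\|_{L^1\to L^1}\le\Gamma(\nu(t-t')),
\end{equation}
which proves the theorem.
\end{proof}

For the rest of this section, $\mff$ is homogeneous and $\delta=\tau\eps^2$. Given $a\ne b$ and $n\in S^{d-1}$, put
$$
\sigma=\frac{\mff(b)-\mff(a)}{b-a},\quad s=\sigma\cdot n,\quad m=\tau s,\quad g(\lambda)=(\mff(\lambda)-\mff(a))\cdot n-s(\lambda-a).
$$
The \emph{shock} $(a,b,n)$ is the function equal to $a$ for $x\cdot n>st$ and to $b$ for $x\cdot n<st$. It is the same function as $(b,a,-n)$. It is an entropy solution if and only if the Oleinik condition holds, that is, $(b-a)g\le0$ between $a$ and $b$.

The function $V((st-x\cdot n)/\eps)$ solves \eqref{pp} if $V=V(z)$ satisfies
\begin{equation}\label{tw}
m\ddot V+\dot V+g(V)=0 .
\end{equation}
We say that the shock \emph{has a profile} if \eqref{tw} has a solution with $V(-\infty)=a$, $V(+\infty)=b$ and $\dot V(\pm\infty)=0$. The substitution $u\mapsto-u$ replaces $\mff$ by $\check\mff(\lambda)=-\mff(-\lambda)$ and preserves shock speeds.

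Let $s>0$. Where $V$ increases, $E=m\dot V^2/2$ is a function of $V$ and solves
\begin{equation}\label{E}
E'=-g-\sqrt{2E^+/m}.
\end{equation}
The right-hand side is nonincreasing in $E$, so uniqueness, comparison and continuous dependence hold in the forward direction. We denote by $E_v$ the forward solution with $E_v(v)=0$.

\begin{definition}\label{def-over}
The shock $(a,b,n)$ is \emph{overshooting} if
$$
a<b,\qquad s>0,\qquad\beta:=-g'(b)=(\sigma-\mff'(b))\cdot n>0,
$$
and $E_v\ge0$ on $[v,b]$ for some $v\in[a,b)$. The number $\tau_*$ is the infimum of those $\tau$ for which $\mff$ or $\check\mff$ has an overshooting shock.
\end{definition}

An overshooting shock violates the Oleinik condition, since $g>0$ just to the left of $b$. By comparison, it remains overshooting when $\tau$ increases. We shall also use the following observation, proved by passing to the last zero of $E$ and comparing.
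\begin{itemize}
\item[($*$)] The last requirement of Definition \ref{def-over} holds if \eqref{E} has a subsolution $E$ on an interval $[v,b]\subset[a,b]$ with $E(v)\le0<E(b)$.
\end{itemize}

\begin{lemma}\label{thr}
Every overshooting shock satisfies $m\max_{[a,b]}g'>1/4$, and so $\tau_*\ge L^{-2}$. If there are $n$ and $\lambda_1<\lambda_2<\lambda_3$ with
$$
\mff'(\lambda_2)\cdot n>\max\{0,\ \mff'(\lambda_1)\cdot n,\ \mff'(\lambda_3)\cdot n\},
$$
then $\tau_*<\infty$. This is the case for \eqref{BL}, where $\mff'(0)=\mff'(1)=0$.
\end{lemma}

\begin{proof}
Suppose that $mg'\le1/4$ on $[a,b]$, and choose $\bar b\in(v,b)$ with $g>0$ on $[\bar b,b)$. Then $-g(\lambda)\le(\bar b-\lambda)/(4m)$ on $[v,\bar b]$, so $(\bar b-\lambda)^2/(8m)$ is a supersolution of \eqref{E} there. Hence $E_v(\bar b)\le0$ and $E_v(b)<0$, a contradiction. Since $mg'\le\tau s(L-s)\le\tau L^2/4$, we get $\tau_*\ge L^{-2}$.

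For the second claim, we may assume that $\lambda_2$ maximizes $\mff'\cdot n$ on $[\lambda_1,\lambda_3]$. For $s>0$ slightly below this maximum, $\phi(\lambda)=\mff(\lambda)\cdot n-s\lambda$ satisfies
$$
\phi'(\lambda_2)>0>\phi'(\lambda_3),\qquad\phi(\lambda_1)>\phi_*:=\max_{[\lambda_2,\lambda_3]}\phi .
$$
Take a regular value $\phi_0<\phi_*$ close to $\phi_*$. Let $b$ be the last point of $[\lambda_2,\lambda_3]$ where $\phi=\phi_0$, and let $a\in(\lambda_1,\lambda_2)$ satisfy $\phi(a)=\phi_0$. Then $g=\phi-\phi_0$, $g'(b)<0$ and $\int_{\lambda_2}^bg<0$. As $\tau\to\infty$ we have $E_{\lambda_2}(b)\to-\int_{\lambda_2}^bg>0$, and ($*$) applies.
\end{proof}

In the absence of overshoot, classical shocks have profiles.

\begin{lemma}\label{lax}
Suppose that $\mff$ has no overshooting shock. If $a<b$, $s>0$, $g<0$ on $(a,b)$ and $g'(a)<0<g'(b)$, then $(a,b,n)$ has a profile.
\end{lemma}

\begin{proof}
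Let $V$ be the branch of the unstable manifold of the saddle $(a,0)$ which leaves to the right, and put $W(\lambda)=\int_a^\lambda g$. The energy $m\dot V^2/2+W(V)$ is negative and strictly decreasing, so $V>a$ for all $z$. Let $(a,\bar\lambda)$ be the range of $V$ on its initial increasing stretch. On this interval $m\dot V^2/2=E_a>0$. Let $b^*\le\infty$ be the first zero of $g$ beyond $b$. We claim that $\bar\lambda<b^*$.

If $b^*=\infty$, this holds because $E_a'\le-\sqrt{2E_a^+/m}$ beyond $b$. If $b^*<\infty$, the function $g(\lambda)/(\lambda-a)$ is positive on $(b,b^*)$ and vanishes at $b^*$, so its derivative is negative at some $\tilde b\in(b,b^*)$. The shock $(a,\tilde b,n)$ then has $\tilde s>s$, $\tilde\beta>0$ and $\tilde g\le g$ on $[a,\tilde b]$. If $\bar\lambda\ge b^*$, then $E_a$ is a positive subsolution for this shock, which is thus overshooting by ($*$). This proves the claim.

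Either $V$ increases to $\bar\lambda$ for all $z$, or it turns at $\bar\lambda$ and cannot return there because the energy decreases. So the orbit is bounded and stays in $(a,\bar\lambda]$. By LaSalle's principle it tends to an equilibrium of negative energy, and $(b,0)$ is the only one available.
\end{proof}

We now come to the key fact: overshoot always produces a front whose back state depends on its direction.

\begin{theorem}\label{dir}
Let $d\ge2$, and suppose that $\mff$ has an overshooting shock. Then there are $a\in\R$, a nonempty open set $\mathcal N\subset S^{d-1}$ and a smooth function $b:\mathcal N\to\R$ with nonvanishing differential, such that each shock $(a,b(n),n)$, $n\in\mathcal N$, is overshooting and has a profile.
\end{theorem}

\begin{proof}
\emph{Step 1: an extremal shock.} Fix a compact interval $I$ containing the states of an overshooting shock. Among the overshooting shocks with $[a,b]\subset I$, consider
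$$
\Phi=(b-a)\,s/\beta .
$$
We have $s\le L$ and, by Rolle's theorem, $\max_{[a,b]}g'\le C(b-a)$. So Lemma \ref{thr} bounds $s$ and $b-a$ from below. On a sublevel set of $\Phi$, the number $\beta$ is then bounded from below. So is $b-v$, because $g(v)=-E_v'(v)\le0$. By continuous dependence, the sublevel sets are compact. Among the minimizers of $\Phi$, choose one, $(a,b,n)$, with the least speed $s$. We claim that
\begin{equation}\label{norot}
\text{there are $n'$ arbitrarily close to $n$ with $(a,b,n')$ not overshooting.}
\end{equation}
Otherwise the linear form
$$
n'\mapsto(b-a)\,\sigma\cdot n'-\Phi_{\min}\,(\sigma-\mff'(b))\cdot n'
$$
is nonnegative in a conic neighbourhood of $n$ and vanishes at $n$. It therefore vanishes identically, and all the shocks $(a,b,n')$ with $n'$ near $n$ minimize $\Phi$. Then $\sigma\cdot n'$ has a positive local minimum on $S^{d-1}$, which is impossible for $d\ge2$.

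\emph{Step 2: the extremal shock has a profile.} The inequality $E_{v'}(b)>0$ is stable under small changes of $n$. By ($*$) and \eqref{norot},
\begin{equation}\label{nopass}
E_{v'}(b)\le0\qquad\text{for all }v'\in[a,b).
\end{equation}
Thus the function $E=E_v$ of Definition \ref{def-over} vanishes at $b$. Just to the left of $b$ it is strictly decreasing, hence positive. Replacing $v$ by the last zero of $E$ in $[v,b)$, we may assume that $E>0$ on $(v,b)$. Then $E$ describes the left branch of the stable manifold of the saddle $(b,0)$.

Suppose that $g(v)<0$. Then $v>a$, and $E_{v'}(v)>0$ for $v'$ slightly smaller than $v$. Since \eqref{E} is locally Lipschitz where $E>0$, we have $E_{v'}>E$ on $[v,b)$. The stable branch is unique, so $E_{v'}(b)>0$, contrary to \eqref{nopass}. Hence $g(v)=0$. Now $(v,b,n)$ is overshooting with the same $s$ and $\beta$, and minimality gives $v=a$. So $(a,b,n)$ has an increasing profile $V$.

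\emph{Step 3: the point $(a,0)$ is a saddle.} From $0\le E(\lambda)\le-\int_a^\lambda g$ we get $g'(a)\le0$. Suppose that $g'(a)=0$. For small $\eta>0$ put $\tilde a=a+\eta$ and $\tilde b=b-\eta^{3/2}$, and let $\ell$ be the affine function which agrees with $g$ at $\tilde a$ and $\tilde b$. Then
$$
\ell(\tilde a)=O(\eta^2),\qquad\ell(\tilde b)=(\beta+o(1))\eta^{3/2},\qquad E(\tilde a)=O(\eta^3).
$$
The shock $(\tilde a,\tilde b,n)$ has $\tilde g=g-\ell$, $0<\tilde s-s=O(\eta^{3/2})$ and $\tilde\beta=\beta+O(\eta^{3/2})$. On $[\tilde a,\tilde b]$ the function
$$
r(\lambda)=\int_\lambda^{\tilde b}\ell=\tfrac12(\tilde b-\lambda)\big(\ell(\lambda)+\ell(\tilde b)\big)
$$
is nonnegative, and $r(\tilde a)$ is of exact order $\eta^{3/2}$. Hence $\tilde E=E-r$ satisfies $\tilde E(\tilde a)<0<\tilde E(\tilde b)$ and
$$
\tilde E'=-\tilde g-\sqrt{2E/m}\le-\tilde g-\sqrt{2\tilde E^+/\tilde m}.
$$
By ($*$), the new shock is overshooting. But $\tilde\Phi/\Phi=1-\eta/(b-a)+O(\eta^{3/2})<1$, a contradiction. Therefore $g'(a)<0$.

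\emph{Step 4: variation of the direction.} Keep $a$ fixed and regard $n$ and $s$ as independent parameters in \eqref{tw}. The saddle near $(b,0)$, its stable manifold, and the unstable manifold of $(a,0)$ depend smoothly on these parameters. Let $E^{\rm st}$ and $E^{\rm un}$ be the corresponding solutions of \eqref{E}. At the extremal parameters, their derivatives $Y=\pa_sE^{\rm st}$ and $Y=\pa_sE^{\rm un}$, evaluated along $V$, both satisfy
$$
\frac{d}{dz}\big(e^{z/m}Y\big)=e^{z/m}\,\dot V\Big(V-a+\frac{\dot V}{2s}\Big)>0 .
$$
Near its own saddle each manifold is a smooth graph over the $V$-axis, so $Y=O(\dot V)$ there. For the unstable manifold this gives $e^{z/m}Y\to0$ as $z\to-\infty$. As $z\to+\infty$ we have $\dot V=O(e^{-\gamma z})$, where $m\gamma^2-\gamma=\beta$ and hence $\gamma>1/m$. So $e^{z/m}Y\to0$ as $z\to+\infty$ for the stable manifold. It follows that $\pa_sE^{\rm un}>0>\pa_sE^{\rm st}$ on $(a,b)$.

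Apply the implicit function theorem to $E^{\rm un}-E^{\rm st}$ at the midpoint of $(a,b)$. It gives smooth functions $s(n')$ and $b(n')$ near $n$ such that $(a,b(n'),n')$ has an increasing profile. These shocks are overshooting. By \eqref{norot}, $b(\cdot)$ is not constant near $n$, so its differential is nonzero on some open set $\mathcal N$.
\end{proof}

\section{Vanishing capillarity limit}\label{sec3}

We can now give the precise form of the main result.

\begin{theorem}\label{main}\leavevmode
\begin{itemize}
\item[(i)] Let $d\ge2$, let $\mff$ be homogeneous, and let $\tau>0$ and $\eps_k\to0$ be arbitrary. If the limit generates a stable semigroup $S$, then $\tau\le\tau_*$ and $S_t=K_t$ on $L^\infty(\R^d)$.

\item[(ii)] Let $d\ge2$, let $\mff$ be homogeneous with $\mff\cdot e$ constant for some unit vector $e$, and let $\tau>\tau_*$. Then, whatever the sequence $\eps_k\to0$, the limit generates no semigroup. Moreover, there is a prepared sequence in $X=L^2_{ul}$ whose solutions do not converge in $L^2_{loc}([0,\infty)\times\R^d)$.

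\item[(iii)] Let $d\ge1$ and assume {\rm(C1)} and {\rm(C2)}. Replace $\mff$ in \eqref{pp} by its mollification $\mff_\eps$ in $x$, at any $\eps$-dependent scale in $(0,1]$. If $0<\delta(\eps)L^2\le\kappa_d\eps^2$ and $u_0^\eps\to u_0$ in $L^1$, then for every $T>0$
$$
\lim_{\eps\to0}\ \sup_{0\le t\le T}\big\|S_t^{\eps,\delta}u_0^\eps-S_t^{\eps,0}u_0\big\|_1=0 .
$$
\end{itemize}
\end{theorem}

We begin with estimates which hold for every $\tau$. The index $k$ is omitted from $\eps_k$ and $\delta_k=\tau\eps_k^2$.

\begin{lemma}\label{est}
Let $u^k(t)=S^k_tu_0^k$, where $(u_0^k)$ is prepared for $u_0$.
\begin{itemize}
\item[(a)] There is $c=c(d,\tau,L)$ with the following property. Let $v^k$ solve \eqref{pp} with a possibly different flux satisfying {\rm(C1)} and with data bounded in $L^2_{ul}$. If the two fluxes and the two sets of data agree on $B(x_0,R+ct)$, then $u^k(t)-v^k(t)\to0$ in $L^1(B(x_0,R))$.

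\item[(b)] If $\mff$ is homogeneous and $\rho=e^{-|x-x_0|}$, then, uniformly in $x_0$ and large $k$,
\begin{equation}\label{energy}
\sup_{t\le T}\int\rho\,\big(|u^k|^2+\delta|\nabla u^k|^2\big)+\eps\int_0^T\!\!\int\rho\,|\nabla u^k|^2\le C_T .
\end{equation}
If also $\mff\cdot e$ is constant and $u_0=0$ on a slab $\{|x\cdot e|<h\}$, then $u^k(t)\to0$ locally in $L^2$ on this slab, for every $t$.

\item[(c)] Let $\mff$ be homogeneous, and let $v$ be a smooth solution of \eqref{cl} on $[0,T]\times\R^d$ which is constant outside a compact set. If $u_0^k=v(0)$, then $\|u^k(t)-v(t)\|_2\to0$ for $t\le T$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The weight $\omega(x)=\exp\big(-\operatorname{dist}(x,B(x_0,R))/(2\sqrt\delta)\big)$ satisfies $\omega(x)\le\omega(y)e^{|x-y|/(2\sqrt\delta)}$. Hence the right-hand side of \eqref{ode} is Lipschitz on $L^1(\omega\,dx)$ with constant $C/\eps$. Likewise, the $L^2_{ul}$ norms of the solutions grow at most like $e^{Ct/\eps}$. The data and the fluxes differ only where $\omega\le e^{-ct/(2\sqrt\delta)}$. Gronwall's inequality gives
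$$
\int\omega\,|u^k(t)-v^k(t)|\le C\exp\Big(\frac{C_1t}{\eps}-\frac{ct}{4\sqrt\tau\,\eps}\Big),\qquad C_1=C_1(d,\tau,L),
$$
and it suffices to take $c>4\sqrt\tau\,C_1$.

(b) Write $u=u^k$, $J=\eps\nabla u+\delta\nabla\pa_tu$ and $q(u)=\int_0^u\lambda\mff'(\lambda)\,d\lambda$. Then
\begin{equation}\label{loc-en}
\tfrac12\pa_t\big(u^2+\delta|\nabla u|^2\big)+\ddiv(q(u)-uJ)=-\eps|\nabla u|^2 .
\end{equation}
By \eqref{ode}, $J=\eps G_\delta*\nabla u-\delta\nabla G_\delta*(\mff'(u)\cdot\nabla u)$, so $\|J\|_{L^2(\rho\,dx)}\le C\eps\|\nabla u\|_{L^2(\rho\,dx)}$. Since $|q(u)|\le Lu^2/2$, testing \eqref{loc-en} with $\rho$ gives \eqref{energy}.

Now test \eqref{loc-en} with $\chi(x\cdot e)\rho$, where $0\le\chi\in C_c^\infty(-h,h)$. The term $q\cdot\nabla\chi$ vanishes, and the terms containing $J$ are $O(\sqrt\eps)$ by \eqref{energy}. Thus
$$
\int\chi\rho\,u(t)^2\le o(1)+C\int_0^t\!\!\int\chi\rho\,u^2,
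$$
and Gronwall's inequality applies.

(c) We use the relative energy method \cite{Daf}. The function $w=u^k-v$ satisfies
\begin{multline*}
\frac12\frac d{dt}\int\big(w^2+\delta|\nabla w|^2\big)+\eps\int|\nabla w|^2\\
=-\int\nabla v\cdot\int_0^w\big(\mff'(v+\lambda)-\mff'(v)\big)\,d\lambda-\int\nabla w\cdot(\eps\nabla v+\delta\nabla\pa_tv).
\end{multline*}
The right-hand side is at most $C\int w^2+\eps\int|\nabla w|^2+C\eps$, and the claim follows.
\end{proof}

We now double $c$ and increase it further, if necessary, so that $c\ge L+1$. A function $w$ is called a \emph{trajectory} if $w(t)=S_tw(0)$ for all $t\geq 0$.

\begin{lemma}\label{prop}
Let $\mff$ be homogeneous, and suppose that the limit generates $S$. Then:
\begin{itemize}
\item[(P1)] $S_t$ commutes with translations.
\item[(P2)] If $u=v$ on $B(x_0,R+ct)$, then $S_tu=S_tv$ on $B(x_0,R)$.
\item[(P3)] $S_tv(0)=v(t)$ for the smooth solutions in Lemma \ref{est}(c).
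\item[(P4)] Every shock which has a profile is a trajectory.
\item[(P5)] If $u_j\to u$ in $L^2_{loc}$, boundedly in $X$, then $S_tu_j\to S_tu$ in $\mathcal D'$.
\end{itemize}
None of this uses the semigroup law, and {\rm(P2)} holds for every flux satisfying {\rm(C1)}.
\end{lemma}

\begin{proof}
(P1) is clear. (P2) follows from Lemma \ref{est}(a) applied to mollified data, and (P3) follows from Lemma \ref{est}(c). For (P4), the sequence $V(-x\cdot n/\eps_k)$ is prepared, and its solutions converge to the shock.

For (P5), fix a test function $\varphi$, and let $u_j^k$ be the mollification of $u_j$ at the scale $\sqrt{\eps_k}$. Choose $k_j\uparrow\infty$ with $|\langle S_t^{k_j}u_j^{k_j}-S_tu_j,\varphi\rangle|\le1/j$. The functions $u_j^{k_j}$, completed at the other indices by mollifications of $u$, form a sequence prepared for $u$. Hence $\langle S_tu_j,\varphi\rangle\to\langle S_tu,\varphi\rangle$.
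\end{proof}

Suppose now that $S$ is stable. Replacing $v$ by $u$ outside a ball and using (P2), we obtain
\begin{equation}\label{loclip}
\|S_tu-S_tv\|_{L^1(B(x_0,R))}\le C\|u-v\|_{L^1(B(x_0,R+ct))},\qquad t\le1,
\end{equation}
where $C$ depends only on a bound for $\|u\|_\infty$ and $\|v\|_\infty$. The semigroup $K$ satisfies the same inequality. The next lemma, a local form of \cite[Theorem 2.9]{Bressan}, therefore applies to both.

\begin{lemma}\label{err}
Let $T\le1$, and let $w\in C([0,T];L^1_{loc})$ be bounded. Suppose that
$$
e_h(t)=h^{-1}\|S_hw(t)-w(t+h)\|_{L^1(B_{R+c})}
$$
is bounded uniformly in $t$ and in small $h>0$. Then
$$
\|S_Tw(0)-w(T)\|_{L^1(B_R)}\le C\liminf_{h\to0}\int_0^{T-h}e_h(t)\,dt .
$$
\end{lemma}

\begin{proof}
Put $\phi(t)=\|S_{T-t}w(t)-S_Tw(0)\|_{L^1(B_R)}$. The semigroup law and \eqref{loclip} give $|\phi(t+h)-\phi(t)|\le Ch\,e_h(t)$. So $\phi$ is Lipschitz, $\phi(0)=0$, and $\phi(T)=\lim_{h\to0}\int_0^{T-h}h^{-1}(\phi(t+h)-\phi(t))\,dt$.
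\end{proof}

\begin{lemma}\label{inst}
Let $d\ge2$ and let $\mff$ be homogeneous. If the limit generates a stable semigroup, then neither $\mff$ nor $\check\mff$ has an overshooting shock.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $\mff$. Suppose that it has an overshooting shock. By Theorem \ref{dir} and (P4), in suitable orthonormal coordinates there are smooth functions $H(p)$ and $b(p)$, defined near $p=0$, such that
$$
w_p(t,x)=\begin{cases}a,&x_1>px_2+H(p)t,\\ b(p),&x_1<px_2+H(p)t\end{cases}
$$
is a trajectory. With $\xi=\mff'(b(0))$, we have $b'(0)\ne0$ and $\beta=H(0)-\xi_1>0$.

Fix a large frequency $N$, and let $0<\alpha\le1/N$ be small. Constants in $O(\cdot)$ may depend on $N$, whereas $C_0$ and $c_0$ below do not. Take a smooth $\chi$ with $\chi=1$ on $[-1,\infty)$ and $\chi=0$ on $(-\infty,-2]$. Put
\begin{align*}
\psi(t,x_2)&=H(0)t+\alpha\sin\big(N(x_2+H'(0)t)\big),\\
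\theta(t,x)&=x_2+H'(0)t+\beta^{-1}(H'(0)+\xi_2)(x_1-H(0)t),
\end{align*}
and define
$$
w(t,x)=\begin{cases}a,&x_1>\psi,\\ b(0)+\alpha Nb'(0)\,\chi\big(N(x_1-\xi_1t)\big)\cos(N\theta),&x_1<\psi.\end{cases}
$$
The operator $\pa_t+\xi\cdot\nabla$ annihilates both $\theta$ and $x_1-\xi_1t$. So on either side of the front $x_1=\psi$,
\begin{equation}\label{res1}
\pa_tw+\ddiv\mff(w)=O(\alpha^2).
\end{equation}
On the front we have $x_1-\xi_1t\ge-\alpha$, so $\chi=1$ there. Hence the left trace $w^-$ and the front satisfy
\begin{equation}\label{res2}
w^-=b(\pa_2\psi)+O(\alpha^2),\qquad\pa_t\psi=H(\pa_2\psi)+O(\alpha^2).
\end{equation}

Let $R=L+2$. We estimate $e_h(t)$. At distance greater than $ch$ from the front at time $t$, properties (P2), (P3) and \eqref{res1} give $|S_hw(t)-w(t+h)|=O(h\alpha^2+h^2)$. Cover the remaining part of $B_{R+c}$ by $O(h^{1-d})$ balls of radius $2ch$ centred on the front. For each ball, take the translate of $w_p$ whose front is tangent to that of $w$ at the centre at time $t$. By \eqref{res2}, at the times $t$ and $t+h$ it differs from $w$ by $O(h^d(\alpha^2+h))$ in $L^1$ on the concentric ball of radius $3ch$. Since it is a trajectory, \eqref{loclip} yields $e_h(t)=O(\alpha^2+h)$. By Lemma \ref{err},
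\begin{equation}\label{shadow}
\|S_1w(0)-w(1)\|_{L^1(B_R)}=O(\alpha^2).
\end{equation}

We compare $w$ with the planar trajectory $w_0$. At $t=0$ the fronts are at most $\alpha$ apart, and the wave of amplitude $\alpha N|b'(0)|$ occupies a layer of width at most $3/N$. Hence
$$
\|w(0)-w_0(0)\|_{L^1(B_{R+c})}\le C_0\alpha .
$$
At $t=1$ the wave fills the region $\xi_1<x_1<H(0)-\alpha$, whose width is $\beta-\alpha$. So, for large $N$,
$$
\|w(1)-w_0(1)\|_{L^1(B_R)}\ge c_0N\alpha,\qquad c_0>0 .
$$
As $w$ is bounded independently of $N$, \eqref{loclip} and \eqref{shadow} give $c_0N\alpha\le CC_0\alpha+O(\alpha^2)$, with $C$ independent of $N$. Dividing by $\alpha$ and letting $\alpha\to0$, we get $c_0N\le CC_0$. This is false for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Lemma \ref{inst} gives $\tau\le\tau_*$ and makes Lemma \ref{lax} available for $\mff$ and $\check\mff$. By the semigroup law, it suffices to prove $S_t=K_t$ for $t\le1$.

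\emph{Step 1: a shock with $(b-a)g<0$ strictly between $a$ and $b$ is a trajectory.} If $s=0$, the equation $\dot V=-g(V)$ provides a profile. Otherwise we may assume $s>0$ and, after reflection, $a<b$. Let $-\eta$ be a small negative regular value of $g$, and let $(a_\eta,b_\eta)$ be the component of $\{g<-\eta\}$ containing $(a+b)/2$. The shock $(a_\eta,b_\eta,n)$ has speed $s$, and it has a profile by Lemma \ref{lax}. Now use (P4) and let $\eta\to0$ in \eqref{loclip}.

\emph{Step 2: data of small variation.} For bounded $w\in BV_{loc}$ and $h\le1$, put $r=c+2$ and
$$
\mathcal E_h(x)=h^{-d}\|S_hw-K_hw\|_{L^1(B(x,h))},\qquad D_h(x)=h^{1-d}|Dw|(B(x,rh)).
$$
We claim that
\begin{equation}\label{small}
\mathcal E_h\le C\min\{1,D_h^{1+1/d}\}.
\end{equation}
Only the second bound needs proof. Let $\bar w$ be the mean of $w$ on $B(x,rh)$, and let $\zeta$ be a standard cutoff supported in this ball and equal to $1$ on $B(x,(c+1)h)$. By (P2) we may replace $w$ by $\bar w+\zeta(w-\bar w)$. By Poincar\'e's inequality, this function has total variation at most $Ch^{d-1}D_h(x)$.

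Mollify it at the scale $\varrho h$. This changes it by at most $C\varrho h^dD_h(x)$ in $L^1$, and the gradient of the result is at most $CD_h(x)/(\varrho^dh)$. If $\varrho$ is a large multiple of $D_h(x)^{1/d}$, the smooth solution with these data exists up to time $h$, so $S_h$ and $K_h$ agree on them by (P3). Now \eqref{small} follows from \eqref{loclip}.

\emph{Step 3: $S_t=K_t$ on planar jumps.} Let $u_0=u_l$ for $x\cdot n<0$ and $u_0=u_r$ for $x\cdot n>0$. On the interval between $u_l$ and $u_r$, take the convex envelope of $\mff\cdot n$ if $u_l<u_r$, and the concave envelope otherwise. Let $Z$ be the closed set where the envelope touches $\mff\cdot n$.

Given $\eta>0$, choose a monotone sequence $u_l=z_0,\dots,z_j=u_r$ in $Z$ such that any two consecutive points either are at most $\eta$ apart or have no point of $Z$ between them. Let $w$ be the step function with these values whose $i$-th jump starts at $x\cdot n=i\eta/j$ and moves with its Rankine--Hugoniot speed. These speeds are nondecreasing in $i$, so the jumps never approach each other.

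Jumps of the second kind are trajectories of $K$ and, by Step 1, of $S$. A jump of size $\eta_i\le\eta$ contributes at most $C\eta_i^2$ to $e_h$ for the semigroup $K$. By \eqref{small}, it contributes at most $C\eta_i^{1+1/d}$ for $S$. Lemma \ref{err}, applied to both semigroups, gives
$$
\|S_tw(0)-K_tw(0)\|_{L^1(B_R)}\le C_R\,\eta^{1/d}.
$$
Letting $\eta\to0$ we obtain $S_tu_0=K_tu_0$.

\emph{Step 4: general data.} Let $w\in BV\cap L^\infty$. By \eqref{small}, $\mathcal E_h\le C\mathcal E_h^{1/(d+1)}D_h$. Integrating in $x$ and using Fubini's theorem, we get
\begin{equation}\label{blow}
h^{-1}\|S_hw-K_hw\|_1\le C\int\sup_{x\in B(y,rh)}\mathcal E_h(x)^{1/(d+1)}\,d|Dw|(y).
\end{equation}
At $|Dw|$-almost every $y$, the functions $w(y+h\,\cdot)$ converge in $L^1_{loc}$, as $h\to0$, to a constant or to a planar jump \cite[Lemma 3.76 and Theorem 3.78]{AFP}. At such a point, Step 3 and \eqref{loclip} show that the integrand in \eqref{blow} tends to zero. So the left-hand side of \eqref{blow} is at most $C|Dw|(\R^d)$ and tends to zero.

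For $u_0\in BV\cap L^\infty$, the function $w(t)=K_tu_0$ has nonincreasing total variation. Lemma \ref{err} and dominated convergence give $S_tu_0=K_tu_0$. By \eqref{loclip} and density, this extends to all $u_0\in L^\infty$.
\end{proof}

For item (ii) no Lipschitz estimate is available. Instead, we cut the flow by thin walls, which no signal can cross.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Suppose that the limit generates a semigroup $S$, and write $y=x\cdot e$. We claim that, for bounded $u$ and $v$,
\begin{equation}\label{half}
u=v\text{ on }\{y>0\}\quad\Longrightarrow\quad S_tu=S_tv\text{ on }\{y>0\}\text{ for all }t.
\end{equation}
Let $u_h$ and $v_h$ be obtained by setting $u$ and $v$ equal to zero on $\{|y|<h\}$. By Lemma \ref{est}(b), $S_tu_h$ and $S_tv_h$ vanish on this slab for all $t$. So if they agree on $\{y>0\}$ at a time $t'$, they agree on $\{y>-h\}$ at that time. By (P2) and the semigroup law, they then agree on $\{y>0\}$ for $t'\le t\le t'+h/c$. By induction they agree there for all $t$. Letting $h\to0$ and using (P5), we obtain \eqref{half}.

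The same argument applies to all the half-spaces $\{y>y_1\}$ and $\{y<y_2\}$. It follows that \eqref{half} holds for slabs $\{y_1<y<y_2\}$, as one sees by comparing $u$ and $v$ with the function equal to $u$ for $y>y_1$ and to $v$ for $y<y_2$. Together with (P1), this shows that for $\zeta\perp e$ and every step function $\phi$, the operator $S_t$ commutes with
$$
u\mapsto u(x+\phi(y)\zeta)
$$
on bounded data. By (P5), the same is true for $\phi(y)=py$ with any $p\in\R$.

Since $\tau>\tau_*$, Theorem \ref{dir} and (P4) give a shock $(a,b,n)$ with $s>0$ which is a trajectory and violates the Oleinik condition. As $s\ne0$, the vector $n$ is not parallel to $e$, so we can choose $\zeta\perp e$ with $\zeta\cdot n=1$. The shear then turns this shock into $(a,b,n_p)$, where $n_p=(n+pe)/|n+pe|$. The new shock is again a trajectory and again violates the Oleinik condition.

On functions of $x\cdot n_p$, however, \eqref{pp} reduces to the one-dimensional equation with the flux $\mff\cdot n_p$, whose Lipschitz constant is at most $L_p=L/|n+pe|$. For large $p$ we have $\tau L_p^2\le1=\kappa_1$. Item (iii), which is proved independently below, together with Lemma \ref{est}(a) and the convergence of viscous approximations \cite{Kru}, shows that the limit is the entropy solution. This is a contradiction.

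For the last assertion, suppose that the solutions $u^k$ converge in $L^2_{loc}$ for every prepared sequence in $L^2_{ul}$. Interlacing two sequences shows that the limit depends only on $u_0$. By \eqref{ode} and \eqref{energy}, the functions $t\mapsto\langle u^k(t),\varphi\rangle$ are locally equi-Lipschitz for each test function $\varphi$. So $u^k(t)$ has a limit $S_tu_0\in L^2_{ul}$ in $\mathcal D'$ for every $t$.

By the strong convergence and \eqref{energy}, there is a subsequence along which $u^k(t')$ is prepared for $S_{t'}u_0$ for almost every $t'$. Completing it to a full prepared sequence, we get
$$
S_{t+t'}u_0=S_tS_{t'}u_0\qquad\text{for almost every $t'$ and all }t\ge0 .
$$
The semigroup law was used above only in the induction for \eqref{half}. That induction can be carried out with restart times from this set of full measure, in steps of length between $h/(2c)$ and $h/c$. We reach the same contradiction.
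\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
By Theorem \ref{contr} and the contractivity of $S^{\eps,0}$, we may assume that $u_0^\eps=u_0\in C_c^\infty$. Put
$$
\mathcal Av=\ddiv\mff_\eps(x,v)-\eps\Delta v,
$$
and let $\mu_\eps$ be the mollification of $\mu$. By (C1) and (C2), $\|\mathcal Au_0\|_1\le\Lambda$ with $\Lambda$ independent of $\eps\le1$. The function $u(t)=S_t^{\eps,\delta}u_0$ solves $\pa_tu=-G_\delta*\mathcal Au$. Theorem \ref{contr}, applied to time shifts, gives $\|\pa_tu\|_1\le2\Lambda$.

It is classical that $\mathcal A$ is $m$-accretive in $L^1$ and generates $S^{\eps,0}$. Fix $h>0$ and define $v^0=u_0$ and $v^j+h\mathcal Av^j=v^{j-1}$. Then $v^j\in L^1\cap H^1$ by elliptic regularity, and by \cite{CL}
\begin{equation}\label{CL}
\|v^j-u_0\|_1\le jh\Lambda,\qquad\|S^{\eps,0}_{jh}u_0-v^j\|_1\le2\Lambda h\sqrt j .
\end{equation}

We first show that, for fixed $j$ and $h$,
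\begin{equation}\label{Gv}
\|G_\delta*v^j-v^j\|_1\to0\qquad\text{as }\eps\to0 .
\end{equation}
Multiplying the equation by $v^j$ gives
$$
\tfrac12\|v^j\|_2^2+h\eps\|\nabla v^j\|_2^2\le\tfrac12\|v^{j-1}\|_2^2+h\|\ddiv_x\mff_\eps\|_{L^1(\R^{d+1})}.
$$
Hence $\|G_\delta*v^j-v^j\|_2\le\sqrt\delta\,\|\nabla v^j\|_2\le C\sqrt{\delta/\eps}\to0$. Kato's inequality, tested with a cutoff, gives for $R\ge1$
$$
\int_{|x|>2R}|v^j|\le\int_{|x|>R}\big(|v^{j-1}|+h\mu_\eps\big)+\frac{Ch}R\|v^j\|_1 .
$$
By induction on $j$, the tails of $v^j$ are small uniformly in $\eps$. This proves \eqref{Gv}.

Now put $w^j(t)=u(t)-v^j$. Since $-h\mathcal Av^j=v^j-v^{j-1}=w^{j-1}-w^j$, we have
$$
\pa_tw^j=\nu\big(T_j(t)w^j-w^j\big)+\frac{w^{j-1}-w^j}h+r^j .
$$
Here $T_j(t)$ is of the form \eqref{lin}, and $\|r^j\|_1\to0$ by \eqref{Gv}. Let $d_j(t)=\limsup_{\eps\to0}\|w^j(t)\|_1$. As $\nu\to\infty$, Duhamel's formula, \eqref{U} and Fatou's lemma yield
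$$
d_j(t)\le e^{-t/h}jh\Lambda+\frac1h\int_0^te^{-t'/h}d_{j-1}(t-t')\,dt',\qquad d_0(t)\le2\Lambda t .
$$
Put $Q_j(t)=((t-jh)^2+jh^2)^{1/2}$ for $t\in\R$. For $t\ge0$ and $j\geq1$,
$$
\frac1h\int_0^\infty e^{-t'/h}Q_{j-1}(t-t')\,dt'\le Q_j(t),\qquad
\frac1h\int_t^\infty e^{-t'/h}Q_{j-1}(t-t')\,dt'\ge e^{-t/h}jh .
$$
The first inequality is Jensen's, and the second follows from $Q_{j-1}(t-t')\ge(j-1)h+t'-t$. By induction, $d_j\le2\Lambda Q_j$. Taking $h=t/j$ and using \eqref{CL}, we arrive at
$$
\limsup_{\eps\to0}\|u(t)-S_t^{\eps,0}u_0\|_1\le4\Lambda t/\sqrt j .
$$
Let $j\to\infty$. Both families are equi-Lipschitz in time, so the convergence is uniform on $[0,T]$.
\end{proof}

It remains to treat the two-layer medium. Let $\mff=\mff^l(\lambda)$ for $x_1<0$ and $\mff=\mff^r(\lambda)$ for $x_1>0$, where $\mff^l$ and $\mff^r$ are homogeneous, with first components $f^l$ and $f^r$. A pair $(w^l,w^r)$ satisfies the \emph{$\Gamma$-condition} of Diehl \cite{Diehl} if $f^l(w^l)=f^r(w^r)=:F$ and there is $w^o$ between $w^l$ and $w^r$ such that
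\begin{align*}
(w^r-w^l)(f^l-F)&\ge0\quad\text{between $w^l$ and $w^o$},\\
(w^r-w^l)(f^r-F)&\ge0\quad\text{between $w^o$ and $w^r$}.
\end{align*}
A bounded $w\in C([0,\infty);L^1_{loc})$ is a \emph{vanishing viscosity solution} if it is a Kruzhkov solution on each side of $\{x_1=0\}$ and has strong $L^1_{loc}$ traces there which satisfy the $\Gamma$-condition almost everywhere. For non-degenerate fluxes, this notion characterizes the limits of bounded viscous approximations \cite{AKR}; see also \cite{AM}.

\begin{theorem}\label{layers}
Let $d\ge2$. If the limit for a two-layer flux generates a stable semigroup $S$, then $\tau\le\min\{\tau_*(\mff^l),\tau_*(\mff^r)\}$, and every vanishing viscosity solution is a trajectory of $S$.
\end{theorem}

\begin{proof}
Translate a bounded prepared sequence far into $\{x_1<0\}$ and apply Lemma \ref{est}(a). This shows that the limit for the flux $\mff^l$ exists and agrees, on each ball, with a translate of $S$. It inherits the semigroup law, by (P2), and also \eqref{stable}. So Theorem \ref{main}(i) applies to $\mff^l$, and likewise to $\mff^r$. This gives the bound on $\tau$, and it shows that $S_h$ agrees with the respective Kruzhkov semigroup in $\{|x_1|>ch\}$.

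Next, every pair satisfying the $\Gamma$-condition defines a stationary trajectory. Suppose, say, that $w^l\le w^r$. Let $p^l$ be the largest zero of $f^l-F$ in $[w^l,w^o]$, and let $p^r$ be the smallest zero of $f^r-F$ in $[w^o,w^r]$. Let $V$ satisfy $V(0)=w^o$, $\dot V=f^l(V)-F$ for $z<0$, and $\dot V=f^r(V)-F$ for $z>0$. Then $V$ connects $p^l$ to $p^r$, and $V(x_1/\eps)$ is a stationary solution of \eqref{pp}. Hence the pair $(p^l,p^r)$ is stationary for $S$.

The pairs $(w^l,p^l)$ and $(p^r,w^r)$ are constants or standing entropy shocks. By (P2) and the semigroup law, the step function with the values $w^l,p^l,p^r,w^r$ and with jumps at $x_1=-\eta,0,\eta$ is stationary. Letting $\eta\to0$ in \eqref{loclip} proves the assertion.

Finally, let $w$ be a vanishing viscosity solution. Then $S_hw(t)=w(t+h)$ for $|x_1|>ch$, so the function $e_h$ of Lemma \ref{err} is bounded. Let $P_{t,x'}$ be the stationary step function formed by the traces of $w$ at $(t,0,x')$. By \eqref{loclip},
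$$
e_h(t)\le Ch^{-d}\sum_{t'\in\{t,t+h\}}\int_{|x'|\le R+3c}\|w(t')-P_{t,x'}\|_{L^1(B((0,x'),3ch))}\,dx'.
$$
The existence of strong traces and the continuity of translations in $L^1$ give $\int_0^{T-h}e_h\,dt\to0$. Lemma \ref{err} and the semigroup law complete the proof.
\end{proof}

\begin{remark}
We close with some comments on the scope of the results.

For a homogeneous flux and $\tau\le\kappa_dL^{-2}$, item (iii) and Lemma \ref{est}(a) show that the limit does generate $K$ on $L^\infty$. So the hypothesis of item (i) holds for small $\tau$ and fails for $\tau>\tau_*$.

The Lipschitz form of \eqref{stable} is suggested by scaling. If the whole family $\eps\to0$ generates $S$, then $S$ commutes with the dilations $(t,x)\mapsto(rt,rx)$. An estimate $\|S_tu-S_tv\|_1\le\omega(\|u-v\|_1)$ valid for all $t\ge0$, with any finite modulus $\omega$, then implies the Lipschitz estimate with constant $\omega(1)$. The $L^\infty$ bound in \eqref{stable} serves only to control the Lipschitz constant. It can be dropped in item (i) if that constant is uniform on $X$.

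We have not decided whether the solutions converge for $\kappa_dL^{-2}<\tau\le\tau_*$. For fluxes with no constant component, we have not excluded a nonclassical limit semigroup which is continuous but not Lipschitz. Items (i) and (ii) make no claim about $d=1$.
\end{remark}

\end{document}
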